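\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1}\ \ }{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}

\begin{document}

\title{Games of rank one with more than $2^{n}$ Nash equilibria\thanks{\textbf{AMS MSC:} 91A05; 90C33; 52B05. \textbf{Keywords:} \textit{bimatrix games; rank of a game; number of equilibria; extremal problems; parametric linear programming.}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rank of a bimatrix game $(A,B)$ is the rank of the matrix $A+B$. In 2012 von Stengel constructed nondegenerate $n\times n$ games of rank one with $2^{n}-1$ Nash equilibria, and asked whether such a game can have more than $2^{n}$ equilibria.

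It is shown that the answer is yes for all large $n$, and by an exponential margin: there is a constant $c>2$ such that, for all large $n$, some nondegenerate $n\times n$ game of rank one has more than $c^{n}$ equilibria. The proof makes two families of solutions of a parametric linear program grow on the same set of constraints, and repeatedly moves solutions from one family to the other.
\end{abstract}

\section{Introduction and main results}

This paper concerns the following extremal problem:\medskip

\emph{How many Nash equilibria can a nondegenerate $n\times n$ bimatrix game $(A,B)$ have, if the matrix $A+B$ has rank one?}\medskip

Let us recall the terms. In the game $(A,B)$ one player chooses a row $i$, the other chooses a column $j$, and they receive $a_{ij}$ and $b_{ij}$, respectively. A \textbf{Nash equilibrium} is a pair of mixed strategies, each of which is a best response to the other. The game is \textbf{nondegenerate} if no mixed strategy has more pure best responses than the size of its support. The \textbf{rank} of the game is the rank of $A+B$.

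A nondegenerate game of rank zero has exactly one equilibrium. We shall see that already in rank one there can be exponentially more equilibria than the $2^{n}-1$ of the coordination game, in which $A$ and $B$ are identity matrices.

\subsection{Background}

Quint and Shubik \cite{QuSh97} conjectured that every nondegenerate $n\times n$ game has at most $2^{n}-1$ equilibria. This is true for $n\leq4$, by Keiding \cite{Kei97} and McLennan and Park \cite{McPa99}, and for $n=5$, by Ickstadt, Theobald and von Stengel \cite{ITS24}. Von Stengel \cite{Ste99} disproved the conjecture by a $6\times6$ game with $75$ equilibria, and by larger games with $(1+\sqrt{2}-o(1))^{n}$ equilibria. For recent work on non-square games see \cite{ITS26}.

The rank of a game was introduced by Kannan and Theobald \cite{KaTh10}. Games of rank one are special in several ways. Their equilibria lie on the solution path of a parametric linear program, and one of them can be found in polynomial time; see Theobald \cite{The07} and Adsul, Garg, Mehta, Sohoni and von Stengel \cite{AGMSS21}. Kannan and Theobald asked whether the number of their equilibria is polynomially bounded. Von Stengel \cite{Ste12} answered this by nondegenerate games of rank one with exactly $2^{n}-1$ equilibria, modeled on a linear program of Murty \cite{Mur80}; see also \cite{AGMSS21}. His note ends with the following question:\medskip

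\emph{Is there a nondegenerate $n\times n$ game of rank one with more than $2^{n}$ Nash equilibria?}

\subsection{Overview}

Our main result answers this question. Throughout the paper we set
\[
m=323\,596.
\]

\begin{theorem}
\label{th1}For every $n\geq1$ there is a nondegenerate $n\times n$ game of rank one with at least
\[
2^{n-1}\,4^{\lfloor(n-1)/m\rfloor}-1
\]
Nash equilibria. The same holds for every prescribed rank between $1$ and $n$.
\end{theorem}

Since $2\cdot4^{1/m}>2+(2\ln4)/m>2.000008$, we obtain the following.

\begin{corollary}
\label{cor1}For every $n>m$ there is a nondegenerate $n\times n$ game of rank one with more than $2^{n}$ Nash equilibria. For all sufficiently large $n$ there is one with more than $(2.000008)^{n}$ equilibria.
\end{corollary}

The constants are not optimized. The idea of the proof is as follows. There are two standard ways, dual to each other, to double the number of solutions at the price of two new inequalities. Either of them, used alone, gives the growth rate $2$. We use both at once, on two separate families of solutions, so that each new inequality serves both families.

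From time to time we remove a fraction $2^{-k-1}$ of the first family and use it to start new members of the second. With the natural normalization, this adds to the second family an amount of order $2^{-k/2}$ times the size of the first. The main difficulty is to let the new members in without destroying many old ones. Lemma \ref{le1} achieves this at a loss of only a fraction $2^{-k}$. For large $k$ the gain outweighs both losses.

\subsection{The basics}

It is convenient to describe a parametric linear program in a way that treats the primal and the dual alike. Let $E$ be a finite set of \textbf{elements}. We write $\e_{a}$ for the unit vector of $a\in E$, and $x_{S}$ for the restriction of $x\in\R^{E}$ to $S\subset E$. If $X$ is an affine subspace of $\R^{E}$, then $\vec{X}$ is the linear subspace parallel to it.

A \textbf{system} $(X,Y,v,w)$ consists of affine subspaces $X,Y\subset\R^{E}$ satisfying
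\begin{equation}
\dim X+\dim Y=|E|+1,\qquad\vec{X}^{\perp}\subset\vec{Y},\label{sys}
\end{equation}
and of affine functions $v:X\rightarrow\R$ and $w:Y\rightarrow\R$. Conditions (\ref{sys}) are symmetric in $X$ and $Y$, so $(Y,X,w,v)$ is also a system, called the \textbf{dual} system.

A \textbf{point} of the system is a pair $(x,s)\in X\times Y$ of nonnegative vectors such that the sets
\[
S=\{a:x_{a}>0\}\qquad\text{and}\qquad T=\{a:s_{a}>0\}
\]
partition $E$. We call $(S,T)$ the \textbf{type} of the point. Two kinds of points will be counted. A point of type $(S,T)$ is a $w$\textbf{-point} if it is the unique solution in $X\times Y$ of the equations
\begin{equation}
x_{T}=0;\qquad\qquad s_{S}=0,\quad w(s)=0.\label{wp}
\end{equation}
It is a $v$\textbf{-point} if it is the unique solution in $X\times Y$ of the equations
\begin{equation}
x_{T}=0,\quad v(x)=0;\qquad\qquad s_{S}=0.\label{vp}
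\end{equation}
Duality exchanges the two kinds. Points of either kind are determined by their types. Also, the $w$-points do not depend on $v$, and the $v$-points do not depend on $w$.

Uniqueness in (\ref{wp}) requires that $|T|\geq\dim X$ and $|S|+1\geq\dim Y$, and (\ref{sys}) forces equality in both. Hence the equations for $x$ and for $s$ are square and nonsingular. After a small change of their coefficients they still have a unique solution, close to the original one. The same applies to (\ref{vp}). We shall use this fact without further mention.

The next statement is a form of the known connection between games of rank one and parametric linear programs \cite{AGMSS21,The07}. We include a proof.

\begin{proposition}
\label{pro1}Suppose that a system with $\dim X=n\geq1$ and $\dim Y=n+1$ has $N\geq1$ $w$-points. Then, for every $\rho=1,\ldots,n$, there is a nondegenerate $n\times n$ game of rank $\rho$ with at least $N-1$ Nash equilibria.
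\end{proposition}

Theorem \ref{th1} will follow by iterating the next theorem, in which $m$ new elements multiply the number of $w$-points by twice the usual factor $2^{m/2}$.

\begin{theorem}
\label{th2}If a system $(X,Y,v,w)$ has $N\geq1$ $w$-points, then there is a system $(X',Y',v',w')$ with at least $2^{m/2+1}N$ $w$-points and with
\[
\dim X'=\dim Y+m/2+6,\qquad\dim Y'=\dim X+m/2-6.
\]
\end{theorem}

Section \ref{ops} describes the elementary operations on systems. Section \ref{le} contains the two lemmas that produce the gain. The statements above are proved in Section \ref{pf}, and Section \ref{CR} lists some open problems.

\section{\label{ops}Some operations on systems}

Let $f_{1},\ldots,f_{p}$ be affine functions on $X$, and choose $g_{i}\in\R^{E}$ so that $f_{i}(x)-g_{i}\cdot x$ is constant on $X$. The \textbf{extension} of the system by $f_{1},\ldots,f_{p}$ has $p$ new elements, and is given by
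\begin{align*}
X'&=\{(x,f_{1}(x),\ldots,f_{p}(x)):x\in X\},\\
Y'&=\{(s-\sigma_{1}g_{1}-\cdots-\sigma_{p}g_{p},\ \sigma_{1},\ldots,\sigma_{p}):s\in Y,\ \sigma\in\R^{p}\}.
\end{align*}
We use $x$ as a parameter on $X'$, and $(s,\sigma)$ as a parameter on $Y'$. We set $w'=w(s)$, while $v'$ is specified in each application. The space $(\vec{X'})^{\perp}$ is spanned by $\vec{X}^{\perp}\times\{0\}$ and the vectors $(-g_{i},\e_{i})$. Thus the extension is a system, with $\dim X'=\dim X$ and $\dim Y'=\dim Y+p$.

\begin{proposition}
\label{pro2}Let $(x,s)$ be a $w$-point with $f_{i}(x)>0$ for all $i$. Then the parameters $x$ and $(s,0)$ give a $w$-point of the extension.
\end{proposition}

Indeed, the new elements join $S$. So the equations (\ref{wp}) give $\sigma=0$, and then reduce to the old ones. An element added by the constant function $1$ is called a \textbf{dummy}.

A \textbf{marked system} is a system together with a set $W$ of $w$-points and a set $V$ of $v$-points, either of which may be empty. It is \textbf{normal} if $v<0$ on $W$ and $w<0$ on $V$. An element $a$ is \textbf{tight} if $s_{a}>0$ at all points of $V$, and an element $b$ is \textbf{slack} if $x_{b}>0$ at all points of $W$. Since $V$ and $W$ are finite, small parameters can always be chosen to work for all marked points at once.

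Let $\theta$ be an affine function on $X$. A $v$-point of type $(S,T)$ is $\theta$\textbf{-regular} if, for each of the two signs, the equations
\[
x_{T}=0,\qquad v(x)=\pm\theta(x)
\]
have a unique solution $x^{\pm}\in X$, and this solution satisfies $x_{S}^{\pm}>0$ and $\theta(x^{\pm})>0$. We call $\theta$ a \textbf{threshold} if all points of $V$ are $\theta$-regular and $0<\theta<-v$ on $W$. If $v<0$ on $W$, then every sufficiently small positive constant is a threshold.

Given a tight element $a$, a threshold $\theta$ and $\kappa>0$, the \textbf{cut} at $a$ is the extension by one element $b$, with
\begin{equation}
x_{b}=x_{a}-\kappa v(x),\qquad v'=\kappa\theta(x)-x_{a}-x_{b}=\kappa\big(\theta(x)+v(x)\big)-2x_{a}.\label{cut}
\end{equation}
Here we take the vector $\e_{a}-\kappa g$ for $x_{b}$, where $g$ is a fixed vector representing the linear part of $v$. Unless stated otherwise, the threshold is a small constant. In that case the cut is a form of the doubling step of Klee and Minty \cite{KlMi72} and Murty \cite{Mur80}; see also the deformed products of Amenta and Ziegler \cite{AmZi99}.

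\begin{proposition}
\label{pro3}For all sufficiently small $\kappa$ the cut has the following properties.

(i) Every point of $W$ extends to a $w$-point with $x_{b}>0$ and $v'<0$.

(ii) Every point $(x,s)\in V$, of type $(S,T)$, has two children, which are $v$-points of types
\[
(S\cup\{b\},\,T)\qquad\text{and}\qquad(S\cup\{a\},\,(T\setminus\{a\})\cup\{b\}).
\]
The parameter in $Y'$ of the first child is $(s,0)$. That of the second child tends to $(s,s_{a})$ as $\kappa\rightarrow0$.
\end{proposition}

\begin{proof}
Part (i) follows from (\ref{cut}) and Proposition \ref{pro2}.

For the first child we have $x_{a}=0$, so $v'=0$ means $v=-\theta$. The unique solution is $x^{-}$, and there $x_{b}=\kappa\theta(x^{-})>0$. The equations in $Y'$ give $\sigma=0$ and then determine $s$.

For the second child the equations in $X'$ are equivalent to
\[
x_{T\setminus\{a\}}=0,\qquad x_{a}=\kappa v(x),\qquad v(x)=\theta(x).
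\]
For $\kappa=0$ these are the square nonsingular equations for $x^{+}$. So for small $\kappa>0$ the solution is unique and close to $x^{+}$, and $x_{a}=\kappa\theta(x)>0$. The equations in $Y'$, with unknowns $(\tilde{s},\sigma)$, say that $\tilde{s}-\sigma(\e_{a}-\kappa g)$ vanishes on $S\cup\{a\}$. They are square, and for $\kappa=0$ their unique solution is $\tilde{s}=s$, $\sigma=s_{a}>0$. Hence for small $\kappa$ the solution is unique, and its coordinates in $(T\setminus\{a\})\cup\{b\}$ are positive.
\end{proof}

After a cut we mark the points described in Proposition \ref{pro3}. Thus $|V|$ doubles and $|W|$ is unchanged. The element $b$ is slack, and all old elements other than $a$ stay tight or slack if they were so. If $w<0$ at a point of $V$, then $w'<0$ at both of its children for small $\kappa$.

The operation dual to the cut is called a \textbf{wedge}. It applies to a slack element $b$ whenever $w<0$ on $V$, and it adds a tight element $a$. Explicitly, with $g$ now representing the linear part of $w$,
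\begin{equation}
X'=\{(x-\sigma(\e_{b}-\kappa g),\ \sigma):x\in X,\ \sigma\in\R\},\qquad Y'=\{(s,\ s_{b}-\kappa w(s)):s\in Y\},\label{wed}
\end{equation}
and $v'=v(x)$, $w'=\kappa\eta-s_{b}-s_{a}$, where $\eta>0$ is a small constant. Every point of $V$ extends to a $v$-point with $\sigma=0$ and $w'<0$. Every point $(x,s)\in W$ has two children. The parameter in $X'$ of the first child is $(x,0)$, and that of the second tends to $(x,x_{b})$ as $\kappa\rightarrow0$.

An affine function $\theta$ on $X$ is carried through a wedge in the same way as $v$, by ignoring $\sigma$. This preserves $\theta$-regularity of the points of $V$, because their new equation $x_{a}=0$ says that $\sigma=0$.

A cut raises $\dim Y$ by one, and a wedge raises $\dim X$ by one. Both preserve normality. Alternating them lets us make a coordinate small at almost all points of $W$, without losing any point.

\begin{proposition}
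\label{pro4}Let $a_{0},\ldots,a_{k}$ be distinct tight elements of a normal marked system, and let $0\leq j\leq k$, $r\geq1$ and $\gamma>0$. Repeat $r$ times the following: cut at $a_{j}$, wedge at the new element, and call the element added by the wedge $a_{j}$. Then every marked point $(x,s)$ has $2^{r}$ descendants $(x',s')$, and the parameters can be chosen so that:

(i) if $(x,s)\in V$, then $|s_{a_{i}}'-s_{a_{i}}|<\gamma$ for $i\neq j$, and $s_{a_{j}}'<s_{a_{j}}+\gamma$;

(ii) if $(x,s)\in W$, then $|x_{a_{i}}'-x_{a_{i}}|<\gamma$ for $i\neq j$, and at least $2^{r}-1$ of the descendants satisfy $x_{a_{j}}'<\gamma$.
\end{proposition}

\begin{proof}
Consider one repetition. By taking its two values of $\kappa$ small, we can make all errors below less than $\gamma/r$. The coordinates with $i\neq j$ named in the statement change only by such errors. At the two children of a point of $V$, the new $s_{a_{j}}$ is close to $0$ and to the old $s_{a_{j}}$, respectively. This gives (i). At the first child of a point of $W$ the new $x_{a_{j}}$ is $0$, and at the second it is close to the old $x_{a_{j}}$. So $x_{a_{j}}'<\gamma$ unless the second child is taken all $r$ times. This gives (ii).
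\end{proof}

Finally, we need a triangular system of equations. It is a variant of those of Murty \cite{Mur80} and von Stengel \cite{Ste12}. For variables $u,z_{0},\ldots,z_{k}$ and a number $\Lambda>0$, set
\[
\ell_{j}=z_{j}/\Lambda+\sum_{i<j}z_{i}-u-j,\qquad0\leq j\leq k.
\]

\begin{proposition}
\label{pro5}For every $k\geq1$ there is $\Lambda>0$ with the following property. If $J\subset\{0,\ldots,k\}$, $J\not\subset\{0\}$ and $\delta\in\{-1,0,1\}$, then the equations
\begin{equation}
z_{j}=0\ \ (j\notin J),\qquad\ell_{j}=0\ \ (j\in J),\qquad k+2-\sum_{j=1}^{k}z_{j}=\delta(1+z_{0}/\Lambda)\label{tri}
\end{equation}
have a unique solution, and it satisfies $z_{j}>0$ for $j\in J$ and $\ell_{j}>0$ for $j\notin J$.
\end{proposition}

\begin{proof}
There are $k+2$ equations and $k+2$ unknowns, so it suffices to prove the assertion with $1/\Lambda$ replaced by $0$. Let $J=\{j_{1}<\cdots<j_{p}\}$. The equations $\ell_{j}=0$ give $u=-j_{1}$ and $z_{j_{i}}=j_{i+1}-j_{i}$ for $i<p$. These $p-1$ positive values have sum at most $k$. Since $j_{p}\geq1$, the last equation determines $z_{j_{p}}$, and $z_{j_{p}}\geq k+2-\delta-k\geq1$.

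Let $j\notin J$. If $j<j_{p}$, then $\ell_{j}=j'-j>0$, where $j'$ is the least member of $J$ above $j$. If $j>j_{p}$, then $\ell_{j}\geq k+2-\delta+j_{1}-j\geq1$.
\end{proof}

\section{\label{le}Two lemmas about marked systems}

In this section $k$ and $r$ are positive integers, and
\begin{equation}
\beta=\tfrac{1}{2}(1-2^{-r})^{k}.\label{beta}
\end{equation}

In a normal system $v$ is negative on $W$, and this keeps the two families apart. The first lemma replaces $v$ by a function that is small, compared with $\theta$, on a proportion $\beta$ of $W$. In doing so it loses only a fraction $2^{-k}$ of the usual number of $v$-points.

\begin{lemma}
\label{le1}Let a normal marked system with $k+1$ slack elements be given. There are a marked system, with marked sets $W'$ and $V'$, and an affine function $\theta$ such that $\dim X$ and $\dim Y$ have both grown by $k+1+kr$, and:

(i) $|W'|=2^{k+1+kr}|W|$ and $|V'|=2^{k+1+kr}(1-2^{-k})|V|$;

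(ii) every point of $V'$ is $\theta$-regular and satisfies $w<0$;

(iii) $\theta>0$ on $W'$, and $|v|<\theta$ at no fewer than $\beta|W'|$ points of $W'$;

(iv) there are slack elements $b_{0},\ldots,b_{k}$, and every point of $V'$ has $s_{b_{j}}>0$ for some $j$.
\end{lemma}

\begin{proof}
During the construction, $V$ and $W$ denote the current marked sets. Take $\Lambda$ from Proposition \ref{pro5}. Wedge at each of the $k+1$ slack elements, obtaining tight elements $a_{0},\ldots,a_{k}$. Exactly half of the points of $W$ now have $x_{a_{0}}>0$. Fix $\mu>0$ such that
\begin{equation}
s_{a_{i}}<\mu\quad\text{on }V,\qquad0\leq i\leq k.\label{mu}
\end{equation}

\textbf{Claim} \emph{We can apply Proposition \ref{pro4} for $j=1,\ldots,k$, and choose positive numbers $\kappa_{0}=1,\kappa_{1},\ldots,\kappa_{k}$, so that (\ref{mu}) still holds,}
\begin{equation}
k\Lambda\mu\kappa_{l}<\kappa_{i}s_{a_{i}}\quad\text{on }V,\qquad0\leq i<l\leq k,\label{cV}
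\end{equation}
\emph{and at least a proportion $\beta$ of the points of $W$ satisfy}
\begin{equation}
x_{a_{0}}>0,\qquad k\Lambda x_{a_{l}}<\kappa_{l}x_{a_{0}},\qquad1\leq l\leq k.\label{cW}
\end{equation}

Suppose that the steps before $j$ have been made. Thus (\ref{mu}) holds, (\ref{cV}) holds for $l<j$, and (\ref{cW}) holds for $l<j$ on at least a proportion $\frac{1}{2}(1-2^{-r})^{j-1}$ of $W$. First choose $\kappa_{j}$ so small that (\ref{cV}) holds for $l=j$. This is possible since $a_{0},\ldots,a_{j-1}$ are tight. Then apply Proposition \ref{pro4} to $a_{j}$.

The inequalities obtained so far are strict, and the only one that involves the element $a_{j}$ is the upper bound (\ref{mu}). So for small $\gamma$ they pass to all descendants. Moreover, for small $\gamma$, every point of $W$ with $x_{a_{0}}>0$ has at least $2^{r}-1$ descendants satisfying (\ref{cW}) for $l=j$. This proves the Claim.

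At this stage $|W|$ has been multiplied by $2^{k+1+kr}$ and $|V|$ by $2^{kr}$, and the system is normal. Let $\varepsilon>0$ be small. Extend the system by elements $b_{0},\ldots,b_{k}$ with
\[
x_{b_{j}}=x_{a_{j}}+\Lambda\kappa_{j}\sum_{i<j}\frac{x_{a_{i}}}{\kappa_{i}}-\varepsilon\kappa_{j}\big(v(x)+\varepsilon j\big),
\]
using one fixed vector for the linear part of $v$. Set
\[
v'=(k+2)\varepsilon^{2}-\Lambda\sum_{j=1}^{k}\frac{x_{a_{j}}}{\kappa_{j}},\qquad\theta=\varepsilon^{2}+x_{a_{0}}.
\]
The dimensions are now as stated.

Since $v<0$ on $W$, all $x_{b_{j}}$ are positive on $W$ for small $\varepsilon$. Let $W'$ consist of the points given by Proposition \ref{pro2}. Clearly $\theta>0$ on $W'$. At a point satisfying (\ref{cW}) we have $\Lambda\sum_{j\geq1}x_{a_{j}}/\kappa_{j}<x_{a_{0}}$, so $|v'|<\theta$ there for small $\varepsilon$. This proves (iii).

Next, let $(x^{\circ},s^{\circ})\in V$ have type $(S,T)$, and let $J\subset\{0,\ldots,k\}$ with $J\not\subset\{0\}$. Set
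\[
S'=S\cup\{a_{j}:j\in J\}\cup\{b_{j}:j\notin J\},
\]
and let $T'$ be the complement of $S'$. We show that the extension has a $\theta$-regular $v$-point of type $(S',T')$.

Consider first the equations in $X'$. With
\[
z_{j}=\frac{\Lambda x_{a_{j}}}{\varepsilon^{2}\kappa_{j}},\qquad u=\frac{v(x)}{\varepsilon},
\]
we have
\[
x_{b_{j}}=\varepsilon^{2}\kappa_{j}\ell_{j},\qquad v'=\varepsilon^{2}\Big(k+2-\sum_{j=1}^{k}z_{j}\Big),\qquad\theta=\varepsilon^{2}(1+z_{0}/\Lambda).
\]
Hence, for $\delta\in\{-1,0,1\}$, the equations $x_{T'}=0$ and $v'=\delta\theta$ say that (\ref{tri}) holds and that $x$ vanishes on $T\setminus\{a_{0},\ldots,a_{k}\}$. The map $x\mapsto(x_{T},v(x))$ is an affine bijection from $X$ to $\R^{T}\times\R$, and it sends $x^{\circ}$ to $0$. So the solution $x$ exists and is unique. It tends to $x^{\circ}$ as $\varepsilon\rightarrow0$, because the solution of (\ref{tri}) does not depend on $\varepsilon$. Thus $x_{S}>0$ for small $\varepsilon$. By Proposition \ref{pro5} the other coordinates in $S'$ are positive too, and $\theta>0$.

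Consider now the equations in $Y'$, which say that the coordinates in $S'$ vanish. There are $|S|+k+1=\dim Y'$ of them. For $\varepsilon=0$ they give $s=s^{\circ}$ and $\sigma_{j}=0$ for $j\notin J$. The coordinate of $a_{j}$ is then $\tau_{j}-\sigma_{j}$, where
\[
\tau_{j}=s_{a_{j}}^{\circ}-\frac{\Lambda}{\kappa_{j}}\sum_{l>j}\kappa_{l}\sigma_{l}.
\]
The remaining equations $\sigma_{j}=\tau_{j}$, $j\in J$, determine $\sigma$ uniquely, from the largest index down. Induction in the same order, using (\ref{mu}) and (\ref{cV}), gives $0\leq\sigma_{j}<\mu$ and $0<\tau_{j}<\mu$ for all $j$. So all coordinates in $T'$ are positive, and $w'=w(s^{\circ})<0$. These conclusions persist for small $\varepsilon>0$.

Let $V'$ be the set of all the points just found. There are $2^{k+1}-2$ choices of $J$, and the type $(S',T')$ determines both $J$ and $(S,T)$. This proves (i) and (ii). Part (iv) holds because $J$ is nonempty.
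\end{proof}

The second lemma uses the points with $|v|<\theta$ to create new $v$-points. Its conclusion restores its hypothesis, so it can be iterated. Set
\[
h=2(k+1)+kr.
\]

\begin{lemma}
\label{le2}Let a normal marked system with $k+1$ slack elements be given. There is a normal marked system with $k+1$ slack elements, in which $\dim X$ and $\dim Y$ have both grown by $h$, and whose marked sets $W''$ and $V''$ satisfy
\begin{align*}
|W''|&=2^{h}(1-2^{-k-1})\,|W|,\\
|V''|&\geq2^{h}(1-2^{-k})\Big(|V|+\frac{\beta}{2}|W|\Big).
\end{align*}
\end{lemma}

\begin{proof}
Apply Lemma \ref{le1}, and call a point of $W'$ \emph{good} if $|v|<\theta$ there. Wedge at $b_{0},\ldots,b_{k}$, in this order, and denote the new tight elements by $a_{0},\ldots,a_{k}$. Carry $\theta$ through the wedges. The marked $v$-points stay $\theta$-regular and satisfy $w<0$. For small parameters, $\theta$ stays positive at the marked $w$-points.

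Each point of $W'$ has $2^{k+1}$ descendants. Exactly one of them, obtained by always taking the first child, has $x_{a_{0}}=\cdots=x_{a_{k}}=0$. Call this descendant \emph{idle}. It has the same values of $v$ and $\theta$ as its ancestor. Unmark all idle points, and replace $v$ by
\[
v-C(x_{a_{0}}+\cdots+x_{a_{k}}),
\]
where $C$ is so large that $v+\theta<0$ at the remaining marked $w$-points. As the elements $a_{j}$ are tight, the marked $v$-points are still $\theta$-regular $v$-points. So $\theta$ is a threshold. The values of $v$ at the idle points have not changed.

Cut at $a_{k}$ with the threshold $\theta$ and a small parameter $\kappa$, and call the new element $d_{k}$. We show that every good point yields one $v$-point besides those of Proposition \ref{pro3}.

Take the idle descendant of a good point, and let $v_{0}$ and $\theta_{0}$ be the values of $v$ and $\theta$ there. Thus $|v_{0}|<\theta_{0}$. Let $(x^{\circ},s^{\circ})$ be its parent, a $w$-point of the system just before the last wedge, and let $(S,T)$ be the type of this parent. Then $b_{0},\ldots,b_{k}\in S$ and $a_{0},\ldots,a_{k-1}\in T$. The new point will have type
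\begin{equation}
(S\cup\{a_{k},d_{k}\},\,T).\label{new}
\end{equation}

On the side of $Y$, the equation $s_{d_{k}}=0$ returns us to the system before the cut. By (\ref{wed}), and since $b_{k}\in S$, the equations $s_{S}=0$ and $s_{a_{k}}=0$ are equivalent to the equations (\ref{wp}) for $s^{\circ}$. So the solution is unique, and it is positive on $T$.

On the side of $X$, consider the system between the last wedge and the cut. By (\ref{wed}) and the nonsingularity of the equations for $x^{\circ}$, for every real $\sigma$ there is exactly one vector $x(\sigma)$ with $x_{T}=0$ and $x_{a_{k}}=\sigma$. It is affine in $\sigma$, and $x(0)$ is the vector of the idle point. By (\ref{cut}), the remaining equation is
\[
\kappa\big(\theta(x(\sigma))+v(x(\sigma))\big)=2\sigma.
\]
For small $\kappa$ it has a unique solution, for which
\[
x_{a_{k}}=\sigma=\frac{\kappa}{2}(\theta_{0}+v_{0})+O(\kappa^{2}),\qquad x_{d_{k}}=\frac{\kappa}{2}(\theta_{0}-v_{0})+O(\kappa^{2}).
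\]
Both numbers are positive, and so are the coordinates in $S$. Hence there is a $v$-point of type (\ref{new}).

Mark these points, and call them \emph{new}. They are pairwise distinct, since their types determine the good points. They differ from the other marked $v$-points, each of which has $s_{b_{j}}>0$ for some $j$ by Lemma \ref{le1}(iv). The elements $a_{0},\ldots,a_{k-1}$ are still tight, and $v<0$ at all marked $w$-points.

Now cut at $a_{0},\ldots,a_{k-1}$ with constant thresholds, and call the added elements $d_{0},\ldots,d_{k-1}$. Note that Proposition \ref{pro3} does not require a sign condition on $w$. Each new point has $2^{k}$ descendants, and all but one of them satisfy $s_{d_{0}}+\cdots+s_{d_{k-1}}>0$. Unmark the exceptional one, and replace $w$ by
\[
w-C'(s_{d_{0}}+\cdots+s_{d_{k-1}}).
\]
Since the elements $d_{j}$ are slack, the marked $w$-points remain $w$-points. The descendants of $V'$ already had $w<0$, and for large $C'$ so do the remaining descendants of the new points. Thus the system is normal, and it has the $k+1$ slack elements $d_{0},\ldots,d_{k}$.

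After Lemma \ref{le1} we have made $k+1$ wedges and $k+1$ cuts, so the dimensions are as stated. Finally,
\[
|W''|=(2^{k+1}-1)|W'|,\qquad|V''|\geq2^{k+1}|V'|+(2^{k}-1)\beta|W'|,
\]
and Lemma \ref{le1}(i) gives the required relations.
\end{proof}

\section{\label{pf}Proofs}

We prove Proposition \ref{pro1} and Theorem \ref{th2} first, and then deduce Theorem \ref{th1}.\bigskip

\begin{proof}[Proof of Proposition \ref{pro1}]
Fix a $w$-point $(x^{\circ},s^{\circ})$ of type $(S,T)$. Then $|S|=|T|=n$. Let $Y_{0}=\{s\in Y:w(s)=0\}$. Since the equations (\ref{wp}) are nonsingular, there are $S\times T$ matrices $M$ and $M'$ such that $X$ and $Y_{0}$ are described by
\[
x_{S}=x_{S}^{\circ}-Mx_{T}\qquad\text{and}\qquad s_{T}=s_{T}^{\circ}-M'^{\top}s_{S},
\]
respectively. Listing the coordinates in $S$ first, we have
\[
\vec{X}^{\perp}=\{(\sigma,M^{\top}\sigma):\sigma\in\R^{S}\},\qquad\vec{Y_{0}}=\{(\sigma,-M'^{\top}\sigma):\sigma\in\R^{S}\}.
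\]
Both are $n$-dimensional subspaces of the $(n+1)$-dimensional space $\vec{Y}$. Their intersection has dimension at least $n-1$, and so $M+M'$ has rank at most one.

Let $P$ and $Q$ be the diagonal matrices with the positive diagonals $x_{S}^{\circ}$ and $s_{T}^{\circ}$, and set
\[
A=P^{-1}MQ^{-1},\qquad B=P^{-1}M'Q^{-1}.
\]
Then $A+B$ has rank at most one. Let $(x,s)$ be any other $w$-point, of type $(S',T')$. The sets $I=S\setminus S'$ and $J=T\setminus T'$ are nonempty, have equal size, and determine the point. The nonnegative vectors $z=Ps_{S}$ and $y=Qx_{T}$ have supports $I$ and $J$, and
\[
\mathbf{1}-Ay=P^{-1}x_{S},\qquad\mathbf{1}-B^{\top}z=Q^{-1}s_{T}.
\]
Therefore $Ay\leq\mathbf{1}$, with equality exactly in the rows of $I$, and $B^{\top}z\leq\mathbf{1}$, with equality exactly in the columns of $J$. Scaling $z$ and $y$ to probability vectors gives a Nash equilibrium with supports $I$ and $J$.

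The uniqueness in (\ref{wp}) means that the submatrices $A_{IJ}$ and $B_{IJ}$ are nonsingular. All the other conditions are strict inequalities. Hence every game sufficiently close to $(A,B)$ has equilibria with the same $N-1$ pairs of supports.

Choose a matrix $R$ of rank $\rho$ close to $A+B$, and consider the games $(\tilde{A},R-\tilde{A})$. Such a game is nondegenerate if every $(p+1)\times p$ submatrix of $\tilde{A}$ or of $(R-\tilde{A})^{\top}$ becomes nonsingular when a column of ones is appended. The relevant determinants are finitely many nonzero polynomials in the entries of $\tilde{A}$. So a suitable $\tilde{A}$ exists arbitrarily close to $A$, proving the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Set $k=11$, $r=5$ and $t=2^{k}=2048$. Then
\[
h=79,\qquad ht=161\,792=m/2-6,\qquad\beta\geq\frac{1}{2}\Big(1-\frac{11}{32}\Big)=\frac{21}{64}.
\]
Add $k+1=12$ dummies to the given system, and replace $v$ by the constant $-1$. Mark the $N$ $w$-points given by Proposition \ref{pro2}, and no $v$-points. This marked system is normal, and the dummies are slack.

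Apply Lemma \ref{le2} $t$ times, and let $W_{i}$ and $V_{i}$ be the marked sets after $i$ applications. With $p=2^{-k}$, we have $|W_{i}|=2^{hi}(1-p/2)^{i}N$, and therefore
\begin{align*}
\frac{|V_{t}|}{2^{ht}N}&\geq\frac{\beta}{2}\sum_{i=0}^{t-1}(1-p/2)^{i}(1-p)^{t-i}\\
&=\beta\,(2^{k}-1)\big((1-p/2)^{t}-(1-p)^{t}\big).
\end{align*}
Let $\xi=(1-p/2)^{t}$. Since $pt=1$, we have $1/2\leq\xi\leq e^{-1/2}<0.61$. Also $(1-p)^{t}\leq\xi^{2}$. Hence
\[
\frac{|V_{t}|}{2^{ht}N}\geq\frac{21}{64}\cdot2047\cdot\xi(1-\xi)>\frac{21}{64}\cdot2047\cdot0.23>128,
\]
and so $|V_{t}|\geq2^{ht+7}N=2^{m/2+1}N$.

In total, $\dim X$ has grown by $ht=m/2-6$, and $\dim Y$ by $ht+12=m/2+6$. The dual of the resulting system has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Write $n-1=qm+l$ with $0\leq l<m$. Start with the system on one element given by $X=Y=\R$, $v=-1$ and $w(s)=s-1$. It has the $w$-point $(x,s)=(0,1)$.

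Two successive applications of Theorem \ref{th2} raise both dimensions by $m$, and multiply the number of $w$-points by at least $4\cdot2^{m}$. So $2q$ applications give a system with $\dim X=\dim Y=qm+1$ and with at least $4^{q}2^{qm}$ $w$-points.

Mark these points, and no $v$-points. Then, $l$ times, add a dummy and wedge at it. Each such step raises both dimensions by one and doubles the number of marked points. Finally add one more dummy. We obtain a system with $\dim X=n$, $\dim Y=n+1$ and at least $4^{q}2^{n-1}$ $w$-points. Proposition \ref{pro1} completes the proof.
\end{proof}

\section{\label{CR}Concluding remarks}

Write $N_{1}(n)$ for the maximum number of equilibria of a nondegenerate $n\times n$ game of rank one. The Upper Bound Theorem for polytopes bounds the number of equilibria in any rank; see \cite{Kei97,Ste99}. Together with Corollary \ref{cor1} it gives, for large $n$,
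\[
2.000008<N_{1}(n)^{1/n}\leq\frac{3\sqrt{3}}{2}+o(1).
\]
Our lower bound is far below the rate $1+\sqrt{2}$ that is known for games of unrestricted rank.\medskip

\textbf{Problem 1} \emph{Find the exponential growth rate of $N_{1}(n)$. Is it smaller than the growth rate for games of unrestricted rank?}\medskip

The games constructed above are very large. The least $n$ with $N_{1}(n)>2^{n}$ is at least $6$, by the results quoted in the introduction, and at most $m+1$.\medskip

\textbf{Problem 2} \emph{Find the least $n$ for which $N_{1}(n)>2^{n}$.}\medskip

The games of \cite{Ste12} are symmetric, that is, $B=A^{\top}$. Our construction does not give this property.\medskip

\textbf{Problem 3} \emph{Can a nondegenerate symmetric $n\times n$ game of rank one have more than $2^{n}$ Nash equilibria?}

\end{document}
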